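# Optimal Scrip Systems: Dues, Interest, and the Limits of a Fixed Money Supply

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how efficient a scrip system can be when the costs and values of service are private and change from round to round. As the discount factor $\delta$ tends to 1, every mechanism without real money loses welfare at least $(\kappa-o(1))(1-\delta)$, for an explicit constant $\kappa$. In a large population, a simple scrip system meets this bound, constant included: let the price float, charge small dues, and pay them out as interest. The rule does not depend on $\delta$ and never compels anyone to work. It has equilibria without hyperinflation, and all of them attain the bound. In contrast, the smallest loss attainable with a fixed supply of scrip and no dues is $\Theta((1-\delta)^{2/3})$, however the supply and the prices are chosen. Since dues can be implemented by printing money, we also obtain Wallace's conjecture on beneficial money creation for patient agents in a class of competitive economies.

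## 1. Introduction

Communities that cannot or will not use real money often print their own. Such *scrip* has been used to share babysitting, bandwidth, and computer time. The best-known example is the Capitol Hill Baby Sitting Co-op [21], which stalled once because its members held too few coupons and again because they held too many. The lesson usually drawn is that a designer must get the money supply right.

Kash, Friedman, and Halpern [15] made this lesson precise. With a fixed price and fixed costs and values, they showed that welfare rises with the money supply until the system crashes. They ended by asking what happens when prices can move and when costs and values vary between rounds. In that setting scrip must also direct service to those who need it most, and work to those who mind it least. This raises a more basic question. Is tuning the money supply the right way to optimize such a system, and could some quite different mechanism do better?

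We answer these questions for patient agents. We first show that every mechanism falls short of the first-best welfare by at least
$$\Bigl(\frac{\sigma^2}{2h}-o(1)\Bigr)(1-\delta)$$
per agent per round. Here $\sigma^2$ is the variance of an agent's efficient trade, and $h$ measures how strongly his demand responds to price. The bound applies even to a designer who knows all the distributions, records every history, and can compel agents to take part.

Our main result is that a designer with none of these powers can match the bound. In each round, every agent pays dues worth $\eta$ units of service, or half his balance if that is less. The proceeds are returned in proportion to the remaining balances. Any sufficiently small constant $\eta>0$ works, and the agents may differ in their costs, values, availability, and request rates.

Tuning the money supply cannot do nearly as well. Without dues, the best equilibrium loses $\Theta((1-\delta)^{2/3})$, whether prices are fixed or floating. Roughly, an agent who keeps a reserve worth $x$ services pays about $(1-\delta)x$ per round for postponing their use. Staying within that reserve forces him to pass up trades worth about $1/x^2$ per round. He therefore keeps only about $(1-\delta)^{-1/3}$. Interest removes the cost of waiting, and flat dues finance it without distorting the marginal trade.

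Section 2 gives the model and discusses earlier work, and Section 3 shows that equilibria with dues exist. Section 4 proves the bound for all mechanisms, and Section 5 shows that dues attain it. Section 6 treats a fixed money supply, Section 7 applies the results to Wallace's conjecture, and Section 8 lists what remains open.

## 2. The Model

There is a continuum of agents of finitely many types, with a common discount factor $\delta=1-r$. We suppress the type in the notation. In each round $t=0,1,\dots$, each agent privately draws a *shock* $\omega$, uniform on $[0,1]$ and independent of everything else. A larger shock means a greater need for service.

An agent's *trade* $z$ is positive if he receives service and negative if he provides it. It must satisfy $z\ge -b(\omega)$, where the capacity $b(\omega)\in[0,1]$ is nonincreasing in $\omega$. His utility is $u(z,\omega)=\int_0^z v(s,\omega)\,ds$. We assume the following of each type.

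- **(A1)** The marginal utility $v$ maps $[-1,\infty)\times[0,1]$ into $[v_0,v_1]$, where $v_0>0$. It is nonincreasing in $z$, tends to $v_0$ as $z\to\infty$, and equals $v_1$ where $z<-b(\omega)$. It is nondecreasing and Lipschitz in $\omega$, uniformly in $z$.
- **(A2)** The surplus $S(\mu)=E\max_{z\ge -b(\omega)}[u(z,\omega)-\mu z]$ is $C^2$ near some $p\in(v_0,v_1)$, with $S'(p)=0$, $S(p)>0$, and $S''(p)>0$.
- **(A3)** The cheapest service costs less than a first bit of service is worth on average: $v(0-,0)<E\,v(0+,\omega)$.

We scale each type's utility so that $p=1$. With one type, this is a choice of units. With several, it selects the welfare weights under which it is efficient for each type to provide as much service as it receives.

Since $S$ is differentiable at 1, the maximizer $z^*(\omega)$ of $u(z,\omega)-z$ is almost surely unique, and $Ez^*=-S'(1)=0$. By (A1), $z^*$ is nondecreasing and is also the maximizer over all $z\ge-1$. Put
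$$W=S(1),\qquad h=S''(1),\qquad \sigma^2=E(z^*)^2,\qquad \kappa=\frac{\sigma^2}{2h}.$$
Fix $K\geq 1$ with $v(K,1)<1$. From now on we restrict the maximum defining $S$ to $z\le K$. This leaves $S$ unchanged near 1 and makes it finite and convex on $[0,\infty)$.

Our main example is the model of [15] with varying costs and values and divisible service. With probability $\beta$, an agent can provide a unit at cost $\alpha$. With probability $\rho\le1-\beta$, he instead wants a unit of value $\gamma$. Both $\alpha$ and $\gamma$ have positive continuous densities on $[v_0,v_1]$, and unrequested service is worth $v_0$ per unit. Ordering the shocks from low cost to high value gives (A1)–(A3). A second example is Bewley's endowment economy [6], in which $u(z,\omega)=f(b(\omega)+z)-f(b(\omega))$. It qualifies if $b$ is Lipschitz and nonconstant, $f''$ is negative, continuous, and bounded, and $f'(\infty)>0$.

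Write $\langle A\rangle=r\sum_t\delta^tEA_t$. When we discuss the whole population, $E$, $W$, and $\kappa$ also average over types. The *welfare loss* is $L=W-\langle u\rangle$. The letters $c$ and $C$ denote positive constants that depend only on the population and may change from line to line. Unless stated otherwise, $o(1)$ refers to $\delta\to1$.

The *regret* of a trade and its deviation from the efficient trade are
$$\ell(z,\omega)=[u(z^*,\omega)-z^*]-[u(z,\omega)-z]\ge0,\qquad \Delta=z-z^*.$$
Every trading rule satisfies
$$Eu=W+Ez-E\ell. \tag{1}$$
Thus $W$ is the first-best welfare, and $L=\langle\ell\rangle$ when supply equals demand. We will use three more consequences of the assumptions.

- **(F1)** For small $s$, the function $G(s,\omega)=\max_z(-\ell-s\Delta)$ is nonnegative, convex in $s$, and zero at $s=0$. Its mean is $S(1+s)-W=hs^2/2+o(s^2)$ as $s\to0$.
- **(F2)** There are $\zeta>0$ and a set of shocks of probability at least $c$ on which $\ell\ge c$ for all $z\le\zeta$. On another such set, $\ell\ge c$ for all $z\ge0$. Indeed, $z^*$ takes both signs because $W>0$, and it is the unique minimizer of the convex function $\ell$.
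- **(F3)** By (A3), there are $\omega_0,w\in(0,1)$ with $\alpha_0:=v(-w,\omega_0)<\gamma_0:=Ev(w,\omega)$. An agent with $\omega\le\omega_0$ can therefore provide $w$ units at marginal cost at most $\alpha_0$.

We take $\zeta$, $\omega_0$, and $w$ to be the same for all types.

A *scrip system with dues* $\eta$ works as follows. Every agent starts with one dollar. In round $t$, a dollar buys $X_t>0$ units of service. An agent with $m_t$ dollars has purchasing power $x_t=X_tm_t$. He chooses a trade $z_t\in[-b(\omega_t),x_t]$, which leaves him $y_t=x_t-z_t$, and then pays dues worth
$$k(y_t)=\min\{\eta,\ y_t/2\}.$$
The revenue $d_t$ is returned in proportion to the remaining balances, so
$$m_{t+1}=\frac{y_t-k(y_t)}{X_t-d_t},\qquad x_{t+1}=R_t\bigl(y_t-k(y_t)\bigr),\qquad R_t=\frac{X_{t+1}}{X_t-d_t}. \tag{2}$$
Keeping accounts in terms of $x_t$ gives an equivalent system with a fixed price and a floating interest rate.

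An *equilibrium* consists of a deterministic sequence $(X_t,d_t)$ and possibly randomized strategies. Each strategy must maximize $\langle u\rangle$ given the sequence, and we require $Ez_t=0$ and $d_t=Ek(y_t)$ for all $t$. The equilibrium has *bounded prices* if $\inf_tX_t>0$.

Much of the theory of scrip takes costs and values to be constant. It studies threshold equilibria [15, 16, 22] or rules for choosing a provider [3, 14]. Hens et al. [13] allow values to vary and study the optimal money supply. For the related problem of repeatedly allocating one item, Gorokh, Banerjee, and Iyer [11] use artificial currency to obtain approximate incentive compatibility. With exact incentives and regular densities, the optimal loss for that problem is $\Theta(1-\delta)$. This was shown by Balseiro, Gurkan, and Sun [5] for two agents and by Blanchard and Jaillet [8] for any number. Their mechanisms are built from the distributions, and their bounds match up to constant factors. Csóka [9] shows that in a distribution-free auction with virtual money, each bidder can secure a benchmark utility whatever the others do. Theorem 5.1 is a guarantee of the same kind.

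In monetary economics, ours is a pure-currency model in the tradition of Bewley [6] and Lucas [17]. Green and Zhou [12] prove that money is nearly efficient for patient agents, while Atkeson and Lucas [4] characterize optimal mechanisms and show that trade in a bond does not in general implement them exactly. Paying interest on money is Friedman's proposal [10]. Bewley [7] identified an obstacle to it, and Andolfatto [2] showed in a quasilinear model how voluntary fees can finance it. Wallace [23] conjectured that some form of money creation is beneficial in pure-currency economies, and [1, 19] give supporting examples. The idea of financing interest with a flat fee thus comes from this literature. What we add is that it attains the optimum over all mechanisms to first order, and that a fixed supply misses even the optimal rate.

## 3. Equilibria with Dues

Dues make an agent's problem nonconcave, since he can avoid them by holding no money. We must also rule out the possibility that money loses its value in every equilibrium. The key observation is that if money is worth very little and is not about to be worth less, then agents want to earn more of it than anyone can spend.

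**Lemma 3.1.** *There are $x_*,c_0,\eta_0>0$ and $\delta_0<1$ such that the following holds for $\eta\le\eta_0$ and $\delta\ge\delta_0$. Suppose that agents play optimally, with finite payoffs, over a horizon that includes rounds $t$ and $t+1$. If $Ex_t\le x_*$ and $R_t\ge1-c_0$, then $Ez_t<0$.*

*Proof.* Fix a small $\epsilon>0$. We claim that an agent with $x_t\le\epsilon$ and $\omega_t\le\omega_0$ almost surely sells at least $\epsilon$.

If he does not, then $y_t\le2\epsilon$. Switching to $z_t=-w$ costs him at most $\alpha_0(w+\epsilon)$. It raises $x_{t+1}$ from at most $2\epsilon R_t$ to at least $R_t(w-\eta)$. Let him spend the difference in round $t+1$, on top of his planned trade, so that later play is unchanged. By concavity of $u$, his expected gain in that round is at least
$$Eu\bigl(R_t(w-\eta),\omega\bigr)-2v_1\epsilon R_t .$$
For small $\epsilon$ and $\eta$, this is increasing in $R_t$, so it is at least $(1-c_0)(\gamma_0(w-\eta)-2v_1\epsilon)$. Since $\gamma_0>\alpha_0$, the discounted gain exceeds the cost once $\epsilon,c_0,\eta_0$, and $1-\delta_0$ are small. This proves the claim.

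Take $x_*=\epsilon\omega_0/4$. At least half the agents have $x_t\le\epsilon$, so sales are at least $\epsilon\omega_0/2$. Purchases are at most $Ex_t\le x_*$. ∎

We assume from now on that $\eta\le\eta_0$ and $\delta\ge\delta_0\ge1/2$. We will decrease $\eta_0$ as needed, keeping $x_*$ fixed.

**Corollary 3.1.** *In every equilibrium, $R_t\le C$ for all $t$. Moreover, either $X_t>x_*$ for all $t$, or $X_t\to0$ geometrically.*

*Proof.* Equilibrium payoffs are finite by (1). Lowering $z_t$ costs at most $v_1$ per unit and raises $x_{t+1}$ by at least $R_t/2$ per unit. If $\delta v_0R_t/2>v_1$ for every type, then everyone chooses $z_t=-b(\omega_t)$, and the market does not clear. For the second claim, if $X_t\le x_*$, then Lemma 3.1 gives $X_{t+1}\le R_tX_t<(1-c_0)X_t$, and the argument repeats. ∎

**Theorem 3.1.** *The scrip system with dues has an equilibrium with bounded prices.*

*Proof.* Write $z_t=-b(\omega_t)+a_t(x_t+b(\omega_t))$ with $a_t\in[0,1]$. Identify a strategy with the law of the sequence $(\omega_t,b(\omega_t),a_t)_{t\ge0}$. The possible laws are those under which each shock has the right distribution and is independent of all earlier coordinates. They form a convex, weakly compact set. The expectations of $z_t$, $u_t$, and $y_t-k(y_t)$ are affine in the law, and jointly continuous in the law and $(X_0,R_0,\dots,R_{t-1})$.

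First end the game after round $T$. Fix $\bar X>x_*$ with $v_0\bar X>(W+x_*)/r$ for every type. Let $X_t\in[x_*,\bar X]$ and $R_t\in[0,2\bar X/x_*]$ for $t<T$, and put $X_T=x_*$. Consider the correspondence that makes the following choices.

- Each type chooses an optimal strategy, given $x_0=X_0$ and $(R_t)$.
- For $t<T$, the value $X_t$ minimizes $X_t\,Ez_t$.
- For $t<T$, we set $R_t=X_{t+1}/\max\{N_t,x_*/2\}$, where $N_t=E[y_t-k(y_t)]$.

It has nonempty convex values and a closed graph, so it has a fixed point by the Kakutani–Fan–Glicksberg theorem. At the fixed point, $Ex_t\le X_t$ for all $t$.

Suppose that $Ez_t>0$ for some $t<T$. Then $X_t=x_*$, so $N_t\le x_*$ and $R_t\ge1$. This contradicts Lemma 3.1. Hence $Ez_t\le0$ for all $t<T$, and induction gives $Ex_t=X_t$ and $N_t\ge X_t/2\ge x_*/2$.

Suppose next that $Ez_t<0$ for some $t<T$. Then $Ex_t=\bar X$, and an agent can obtain continuation utility at least $v_0x_t$ by spending everything. But by (1), average utility is at most $W+x_*$ in every round, including round $T$. This contradicts the choice of $\bar X$. Thus the market clears for all $t<T$, and (2) holds.

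Now let $T\to\infty$ along a subsequence on which the laws and all the $X_t$ and $R_t$ converge. Market clearing and (2) pass to the limit. Each type's expected utility in a round is at least $-v_1$, and the population average is at most $W+x_*$. These expectations are therefore uniformly bounded, and each type's payoff converges to the payoff of its limit strategy.

Finally, take any other strategy, follow it for $T'$ rounds, and then stop selling. In the $T$-round game with $T\geq T'$, this does no better than the fixed-point strategy, and it earns at least 0 after round $T'$. Letting $T\to\infty$ and then $T'\to\infty$ shows that the limit strategy is optimal. ∎

As in [15], such an equilibrium describes large finite systems. Take $n$ agents with the same proportions of types. Fix the price at 1, start each balance at $X_0$, and multiply the balance after dues by $R_t$. Agents submit feasible orders, and the long side of the market is scaled down proportionally.

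**Theorem 3.2.** *For every equilibrium and every $\epsilon>0$, if $n$ is large enough, the $n$-agent system has an $\epsilon$-Nash equilibrium in which each agent's payoff is within $\epsilon$ of his payoff in the continuum.*

*Proof.* Any strategy in the finite system produces trades that are feasible in the continuum problem. So no agent can exceed his continuum payoff.

Let each agent simulate his continuum strategy and order the smaller of the simulated trade and his actual balance. We show by induction on $t$ that actual and simulated balances and trades agree in $L^1$ as $n\to\infty$. If the balances do, then so do the orders. The simulated trades are independent and bounded, with average mean zero, so the average order tends to zero in $L^1$. The total amount rationed is the absolute value of the sum of the orders. By symmetry within types, each agent's expected rationing tends to zero, which completes the induction.

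Expected utility thus converges in each round. It is bounded below, so by Fatou's lemma the payoffs converge to the continuum payoffs. ∎

## 4. Bounding All Mechanisms

By a *mechanism* we mean any dynamic game, among finitely many agents or a continuum, that determines trades with $Ez_t\le0$ on average over the population. It may depend on $\delta$, the types, and the entire history. A shock enters the game only through its owner's utility and capacity, so an agent can always act as if his shock were larger than it is.

To deter exaggeration, a mechanism must give less service to agents whose past claims have been high. Honest agents also make high claims by chance, so it must distort their trades too. We measure this distortion with a likelihood-ratio argument modeled on the Cramér–Rao inequality. Sugaya and Wolitzky [20] use related arguments for repeated games.

**Theorem 4.1.** *Every Nash equilibrium of every mechanism has $L\ge(\kappa-o(1))r$. More precisely, fix an agent, and let $B_t$ be any event, determined before round $t$, on which his trade is at most $\zeta$. Then*
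$$\langle\ell\rangle\ge(\kappa-o(1))\,r+c\,\langle\mathbf 1_B\rangle, \tag{3}$$
*where the $o(1)$ term depends only on his type.*

*Proof.* By (1), it suffices to prove (3). In a continuum, we take a random agent of the given type. Feasibility ensures that $\sup_tE|\Delta_t|<\infty$.

Define a stopped martingale by
$$Y_0=0,\qquad I_t=\mathbf 1\{|Y_t|\le r^{-2/3}\},\qquad Y_{t+1}=Y_t+I_tz^*(\omega_t).$$
Then $EY_t^2\le\sigma^2t$. Hence $\langle Y^2\rangle\le\sigma^2/r$, and $\langle I\rangle\ge1-\sigma^2r^{1/3}$ by Chebyshev's inequality.

Let the agent run his equilibrium strategy on false shocks $\tilde\omega_t$, defined by
$$\omega_t=\tilde\omega_t+\epsilon I_t\int_0^{\tilde\omega_t}z^*(s)\,ds,$$
where $\epsilon>0$ is small and $I_t$ is computed from the false shocks. Since $z^*$ is nondecreasing with mean zero, $\omega_t\le\tilde\omega_t\le\omega_t+\epsilon$, so the deviation is feasible. Given the past, $\tilde\omega_t$ has density $1+\epsilon I_tz^*$. The joint law of the false shocks and the trades through round $t$ therefore has density
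$$\Lambda_t=\prod_{s\le t}\bigl(1+\epsilon I_sz^*(\omega_s)\bigr)$$
with respect to the equilibrium law of the true shocks and the trades.

Write $\tilde z=z^*(\tilde\omega)$. The function $u(\cdot,\omega)-u(\cdot,\tilde\omega)$ is $C\epsilon$-Lipschitz, so
$$u(z,\omega)\ge u(\tilde z,\omega)+(z-\tilde z)-\ell(z,\tilde\omega)-C\epsilon|z-\tilde z| .$$
For the same reason, and because $\tilde z$ is efficient for $\tilde\omega$, we have $\ell(\tilde z,\omega)\le C\epsilon(\tilde z-z^*(\omega))$. Given the past, $\tilde z$ has mean $\epsilon\sigma^2I_t$. By (1), $u(\tilde z,\omega)$ then has conditional mean at least $W+\epsilon\sigma^2I_t-C\epsilon^2$. The deviation thus earns at least
$$W+\epsilon\sigma^2\langle\Lambda I\rangle-C\epsilon^2+\bigl\langle\Lambda\,(\Delta-\ell-C\epsilon|\Delta|)\bigr\rangle .$$

This cannot exceed the equilibrium payoff $W+\langle\Delta-\ell\rangle$. Subtract, divide by $\epsilon$, and let $\epsilon\to0$ with $\delta$ fixed. The quotient $(\Lambda_t-1)/\epsilon$ tends to $Y_{t+1}$ and is bounded by $K(t+1)(1+K\epsilon)^t$, so dominated convergence applies. Using $|Y_{t+1}-Y_t|\le K$ and $|\Delta-\ell|\le v_1|\Delta|$, we get
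$$\sigma^2\langle I\rangle+\langle Y(\Delta-\ell)\rangle\le C\langle|\Delta|\rangle .$$
Put $\lambda_t=rY_t/h$, so that $|\lambda_t|\le Cr^{1/3}$. Multiplying by $r/h$ and adding $\langle\ell\rangle$ gives
$$\langle\ell\rangle\ge2\kappa r\langle I\rangle+\langle D\rangle,\qquad\text{where } D=(1-\lambda)\ell+\lambda\Delta-Cr|\Delta| . \tag{4}$$

It remains to bound $D$. With $s_\pm=(\lambda\pm Cr)/(1-\lambda)$,
$$D=(1-\lambda)\min_\pm(\ell+s_\pm\Delta)\ge-(1-\lambda)\max_\pm G(s_\pm,\omega).$$
If $s_+$ and $s_-$ have the same sign, then by (F1) the maximum is always attained at the one of larger modulus. Otherwise both are $O(r)$, and the maximum has mean $O(r^2)$. On $B_t$, (F2) gives the stronger bound $D\ge c/2$ on a set of shocks of probability at least $c$. Since $\omega_t$ is independent of $\lambda_t$ and $B_t$,
$$\langle D\rangle\ge-\Bigl(\frac h2+o(1)\Bigr)\bigl\langle(|\lambda|+Cr)^2\bigr\rangle-Cr^2+c\langle\mathbf 1_B\rangle .$$
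Finally, $\langle\lambda^2\rangle\le r\sigma^2/h^2$, so $\langle D\rangle\ge-(\kappa+o(1))r+c\langle\mathbf 1_B\rangle$. Substituting into (4) proves (3). ∎

## 5. Optimizing with Dues

We now show that dues attain this bound. We do not need to compute the equilibria. Instead, we give a strategy that does well against every bounded sequence of prices, and use the fact that an equilibrium strategy does at least as well.

The idea is the familiar one of consuming one's permanent income. If everyone pays full dues, an agent with $m$ dollars receives interest worth about $\eta m$ and pays $\eta$. Whatever the price, he can afford net purchases of $\eta(m-1)$ per round. He buys more when service is cheap and sells more when it is dear, so price movements work in his favor.

**Theorem 5.1.** *Fix $0<\eta\le\eta_0$. For every sequence with $X_t\ge x_*$ and $0\le d_t\le\eta$, an agent who starts with one dollar has a strategy with*
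$$\langle u\rangle\ge W-(\kappa+o(1))\,r-5\langle\eta-d\rangle .$$
*The $o(1)$ term is uniform over sequences, and his trade in round $t$ depends only on $m_t,X_t,d_t$, and $\omega_t$.*

*Proof.* We first construct a potential. Let $U(a)=\min_{\mu\ge0}[S(\mu)+\mu a]$. By (A2), $U$ is $C^2$ on some interval $[-a_0,a_0]$, with
$$U(0)=W,\qquad U'(0)=1,\qquad U''(0)=-1/h,\qquad 1/2<U'<2 .$$
Redefine $U$ outside this interval so that it is $C^2$ on $\mathbb R$, satisfies $1/2\le U'\le2$, and has $U''=0$ off a compact set. We require $\eta_0\le\min\{1,a_0,x_*/2\}$.

Fix a smooth, increasing, strictly concave function $j$ on $(0,\infty)$ with
$$j(1)=0,\qquad j'(1)=1,\qquad j''(1)=0,\qquad \sup j<1,$$
such that $j'$ is a constant multiple of $m^{-3}$ near 0 and also near $\infty$. Put
$$H(m)=U(\eta j(m)),\qquad J=\max\{H,0\},\qquad J(0)=0 .$$
Then $J$ is bounded and nondecreasing, $J(1)=W$, $H'(1)=\eta$, and $H''(1)=-\eta^2/h$.

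If $H(m)>0$ or $U''(\eta j(m))\ne0$, then $\eta j(m)\ge-C$, and hence $m\ge c\sqrt\eta$. It follows from the chain rule that, for all $m>0$,
$$c\eta m^{-3}\le H'(m)\le C\eta m^{-3},\qquad |H''(m)|\le C\eta m^{-4}. \tag{5}$$

We claim that for all $m\ge0$, $X\ge x_*$, and $d\in[0,\eta]$, some feasible trading rule leads to a next balance $m'$ with
$$r\,Eu+\delta\,EJ(m')-J(m)\ge-r\bigl[(\kappa+o(1))r+5(\eta-d)\bigr], \tag{6}$$
uniformly in $m$, $X$, and $d$. Multiplying by $\delta^t$ and summing over rounds then proves the theorem.

If $J(m)=0$, the rule $z=0$ satisfies (6). So assume that $J(m)>0$, and hence $m\ge c\sqrt\eta$. Put
$$N=X-d\ge x_*/2,\qquad a=\min\{dm-\eta,\ \eta\}\in[-\eta,\eta],\qquad \mu=\frac{\delta H'(m)}{rN}.$$
By (2), $m'\ge m+(a-z)/N$. Let $\bar\mu$ be a large constant depending on $\eta$. There are two cases.

*Case 1: $\mu\ge\bar\mu$.* Since $mN\ge c\sqrt\eta$, we can fix $w'=c_1\sqrt\eta\le\min\{w,mN/4\}$, with $c_1$ independent of $\eta$. For small $\eta_0$ we also have $\eta\le w'/2$. The agent sells $w'$ if $\omega\le\omega_0$ and otherwise does not trade.

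His balance rises by at least $w'/(2N)$ in the first event and falls by at most $\eta/N$ in the second. Both amounts are at most $m/8$. By (5), for small $\eta_0$,
$$EJ(m')-J(m)\ge(cw'-C\eta)H'(m)/N\ge c\sqrt\eta\,H'(m)/N .$$
The left side of (6) is therefore at least $r(c\sqrt\eta\,\mu-C)$. This is nonnegative if $\bar\mu$ is large enough.

*Case 2: $\mu<\bar\mu$.* By (5), $mN\ge c\eta/(r\bar\mu m^2)$. Also $mN\ge mx_*/2$. Hence $(mN)^3\ge c\eta/(r\bar\mu)$, and $mN\to\infty$ uniformly as $r\to0$.

The agent can therefore afford a maximizer $z^\mu$ of $u-\mu z$ over $[-b(\omega),K]$, and he chooses it. We have $Eu=S(\mu)+\mu Ez^\mu$. By Taylor's theorem, the left side of (6) is at least $r[S(\mu)+\mu a-H(m)-\mathcal E]$, where
$$\mathcal E=\frac{\delta}{2rN^2}E\bigl[-H''(\hat m)(a-z^\mu)^2\bigr]
=\frac{r\mu^2}{2\delta H'(m)^2}E\bigl[-H''(\hat m)(a-z^\mu)^2\bigr] \tag{7}$$
and $|\hat m-m|\le(K+1)/N$. The first expression and (5) give $|\mathcal E|\le C\bar\mu/(mN)$, which tends to zero uniformly.

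Let $\Phi=S(\mu)+\mu a-H(m)+5(\eta-d)$. Considering $m\le2$ and $m\ge2$ separately shows that $a\ge\eta\min\{m-1,1\}-2(\eta-d)$. The bounds on $U'$ then give
$$\Phi\ge\bigl[S(\mu)+\mu a-U(a)\bigr]+\frac\eta2\bigl[\min\{m-1,1\}-j(m)\bigr]+(\eta-d). \tag{8}$$
All three terms are nonnegative.

Suppose that (6) fails. Then there are $\epsilon>0$ and a sequence of states, with $r\to0$, along which $\mathcal E>\Phi+(\kappa+\epsilon)r$. Along this sequence $\Phi\to0$. The third term of (8) forces $d\to\eta$, and the second forces $m\to1$. Thus $a\to0$, and the first term forces $\mu\to1$. Consequently $\hat m\to1$ and $z^\mu\to z^*$ almost surely. The second expression in (7) now gives
$$\frac{\mathcal E}{r}\to\frac{1}{2\eta^2}\cdot\frac{\eta^2}{h}\cdot\sigma^2=\kappa .$$
Since $\Phi\ge0$, this is a contradiction. ∎

Theorem 5.1 does not assume that the other agents are rational. As long as an agent can trade at the market price and $X_t\ge x_*$, hoarders and altruists affect his guarantee only through the dues they leave unpaid.

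In equilibrium, unpaid dues are negligible. An agent who does not pay in full is nearly penniless in the next round, and the regret this causes him is much larger than the dues he avoided.

**Theorem 5.2.** *There is $\eta_0>0$ such that, for each fixed $\eta\in(0,\eta_0]$ and all $\delta$ close enough to 1, the scrip system with dues $\eta$ has an equilibrium with bounded prices. Uniformly over all such equilibria,*
$$L=(\kappa+o(1))(1-\delta).$$
*Thus the ratio between the loss in the worst of these equilibria and the infimum of the loss over all equilibria of all mechanisms tends to 1.*

*Proof.* Existence is Theorem 3.1. In any equilibrium with bounded prices, Corollary 3.1 gives $X_t>x_*$ and $R_t\le C$.

Let $B_t=\{x_t\le\zeta\}$. An agent pays less than $\eta$ only if $y_t<2\eta$, and then $x_{t+1}\le2C\eta\le\zeta$ for small $\eta_0$. Hence $\eta-d_t\le\eta\Pr(B_{t+1})$, so $\langle\eta-d\rangle\le2\eta\langle\mathbf 1_B\rangle$. Averaging Theorems 4.1 and 5.1 over the population gives
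$$(\kappa-o(1))r+c\langle\mathbf 1_B\rangle\ \le\ L\ \le\ (\kappa+o(1))r+10\eta\langle\mathbf 1_B\rangle .$$
The constant $c$ does not depend on $\eta$, so we may take $\eta_0\le c/20$. Then $\langle\mathbf 1_B\rangle=o(r)$, and the result follows. ∎

## 6. Optimizing the Money Supply

We now remove the dues and give the designer several other instruments. In a *fixed-supply system*, he chooses any initial distribution of money, which we normalize to have mean 1, and any sequence $X_t>0$. Balances evolve by $m_{t+1}=m_t-z_t/X_t$.

He may also ration. In round $t$, each agent is barred from buying with one probability and from selling with another, independently of his type, shock, and history. Let $\pi_t$ be the larger of the two probabilities. An equilibrium again requires optimal strategies and $Ez_t=0$. This class includes floating prices. It also includes a fixed price with any money supply and a random choice among volunteers, as in [15]. A round in which money is worthless is represented by barring all trade.

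**Theorem 6.1.** *For $\delta$ close to 1, every equilibrium of every fixed-supply system has $L\ge c(1-\delta)^{2/3}$. Some such system, with a constant price and no rationing, has a stationary equilibrium with $L\le C(1-\delta)^{2/3}$.*

The proof uses two lemmas. Put $M=1+\sum_t\delta^tE\ell_t=1+L/r$. By (F2),
$$\sum_t\delta^t\pi_t\le CM. \tag{9}$$
The first lemma says that the loss can be small only if money is valuable.

**Lemma 6.1.** *In every equilibrium, $\sum_t\delta^t(1+X_t)^{-2}\le CM$.*

*Proof.* Condition on an agent's past. By (F1), $s\Delta_-\le\ell+G(s,\omega)$ for small $s>0$, so $E\Delta_-\le E\ell/s+Cs$. Since $\Delta_-\le K+1$, this implies $(E\Delta_-)^2\le C\,E\ell$. We also have $Ez\ge-E\Delta_-$ and $Ez_+^2\ge E(z^*_+)^2-2K\,E\Delta_-$.

Suppose that $X_t\ge\zeta/2$. The inequality $e^s\ge1+s+s_+^2/2$ gives
$$E\bigl[e^{-m_{t+1}}-e^{-m_t}\bigr]\ge e^{-m_t}\Bigl(\frac{c}{X_t^2}-\frac{C\,E\Delta_-}{X_t}\Bigr)\ge\frac{c\,e^{-m_t}}{X_t^2}-C\,E\ell_t .$$
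Now average over the population, and write $A_t=Ee^{-m_t}$. Since $Em_t=1$, Jensen's inequality gives $A_t\ge1/e$. Thus
$$c(1+X_t)^{-2}\le C\,E\ell_t+A_{t+1}-A_t. \tag{10}$$
If $X_t<\zeta/2$, at least half the agents have $x_t\le\zeta$. Then $E\ell_t\ge c$ by (F2), and (10) holds with a larger $C$. Since $0\le A_t\le1$, we have $\sum_t\delta^t(A_{t+1}-A_t)\le1$, and summing (10) proves the lemma. ∎

The second lemma says that if money is valuable, an agent can trade almost efficiently with a small fraction of the average balance, however erratic the prices. Call round $t$ *open* if $\pi_t\le1/2$. Let $Q$ be the supremum of $\delta^tX_t$ over open rounds, or 0 if there are none.

**Lemma 6.2.** *For every $\xi>0$, an agent who starts with no money has a strategy with*
$$\sum_t\delta^tEu_t\ge\frac Wr-C\Bigl(1+\xi Q+\sum_t\delta^t\pi_t+\sum_t\frac{\delta^t}{(1+\xi X_t)^2}\Bigr).$$

*Proof.* In a first phase, the agent never buys. In each open round with $\omega\le\omega_0$, he sells $w$ units if he is allowed to, until he has exactly $\xi$ dollars (the last sale may be smaller). Each sale but the last earns at least $w\delta^t/Q$ dollars, so the sum of $\delta^t$ over his sales is at most $1+\xi Q/w$. Each open round of this phase produces a sale with probability at least $\omega_0/2$. Each round of the phase falls short of $W$ by at most $C$. The expected shortfall is therefore at most $C(1+\xi Q+\sum_t\delta^t\pi_t)$.

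He then draws a working balance $m$ with density $\psi^2$ and ignores the rest of his money. Here $\psi(m)=\sqrt{2/\xi}\,\sin(\pi m/\xi)$ on $[0,\xi]$, and $\psi=0$ elsewhere. We choose his later trades so that they preserve this density exactly, using a variant of the Metropolis rule [18].

Like every law with mean zero, the law of $z^*$ is a mixture of mean-zero laws on at most two points. Draw one of these. If it is the point mass at 0, do not trade. Otherwise let its support be $\{-a,a'\}$, and choose a uniformly random interval $I$ of length $(a+a')/X_t$ that contains $m$. Propose moving $m$ up by $a/X_t$, cyclically within $I$. This is the trade $-a$ with probability $a'/(a+a')$ and the trade $a'$ otherwise, so the proposed trade has the law of $z^*$. Accept it with probability $\min_I\psi^2/\psi^2(m)$, and otherwise do not trade.

Given $(a,a',I)$, the accepted mass is uniform on $I$ and is preserved by the cyclic shift. The rejected mass does not move. So the density $\psi^2$ is preserved. Since $\psi$ is $C\xi^{-3/2}$-Lipschitz, the rejection probability $\varphi(m)$ is at most $C\xi^{-3/2}/(X_t\psi(m))$. As it is also at most 1,
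$$\int\psi^2\varphi^2\,dm\le C(1+\xi X_t)^{-2}. \tag{11}$$

So far we have specified only the distribution function $\tilde F$ of the trade, given $m$. The agent realizes it by trading the $\omega$-quantile of $\tilde F$. This respects his capacity, because $\tilde F$ arises from the feasible rule $z^*$ by sometimes trading 0, and $-b$ is nondecreasing.

Let $F$ be the distribution function of $z^*$, so that $|F-\tilde F|\le\varphi$. Both laws are supported in the convex hull of the support of $z^*$. For almost every $s$ in that interval, $v(s,\omega)$ is at most 1 for $\omega<F(s)$ and at least 1 for $\omega>F(s)$. By continuity, $v(s,F(s))=1$. The regret is the integral of $|v(s,\omega)-1|$ over the $s$ between the two quantiles. By Fubini's theorem and the Lipschitz condition,
$$E[\ell\mid m]=\int\Bigl|\int_{F(s)}^{\tilde F(s)}|v(s,\omega)-1|\,d\omega\Bigr|\,ds\le C\varphi(m)^2. \tag{12}$$

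To handle rationing, the agent cancels trades at random so that each planned trade fails with probability exactly $\pi_t$. This still preserves $\psi^2$, and it adds at most $C\pi_t$ to the expected regret. Because the law of his working balance is constant, his expected trade is zero in every round of the second phase, conditional on when that phase began. The lemma now follows from (1), (11), and (12). ∎

*Proof of Theorem 6.1.* An agent can save his initial money $m_0$ and spend it in a chosen open round $t$, if he is allowed to buy. This adds at least $v_0\delta^tX_tm_0/2$ to the expected discounted utility of any strategy that does not use that money. The average of $\sum_t\delta^tEu_t$ in equilibrium is at most $W/r$, so $Q$ is finite.

Combine this purchase with the strategy of Lemma 6.2, average over agents, and take the supremum over open $t$. For $\xi\le1$, Lemma 6.1 and (9) give
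$$cQ\le C\xi Q+C\xi^{-2}M .$$
Taking $\xi$ to be a small constant yields $Q\le CM$.

For $t\le1/r$ we have $\delta^t\ge1/4$. If at least half of these rounds are not open, then (9) gives $M\ge c/r$. Otherwise, at least $1/(2r)$ of them have $X_t\le4Q\le CM$, and Lemma 6.1 gives $c/(rM^2)\le CM$. In both cases $M\ge cr^{-1/3}$, so $L=r(M-1)\ge cr^{2/3}$ for small $r$.

For the upper bound, fix the price at 1, with no rationing. Let $V(x)$ be the optimal value of $\sum_t\delta^tEu_t$ from balance $x$. Lemma 6.2 with $\xi=r^{-1/3}$ gives
$$rV(x)\ge rV(0)\ge W-Cr^{2/3}. \tag{13}$$
It remains to find a stationary distribution of balances.

Choose $v'\in(v_0,v_0/\delta)$. By (A1), $u(z,\omega)\le v'z+A$ for some $A$. The partial sums of the trades are at most $x$, so $V(x)\le v'x+A/r$. Since $\delta v'<v_0$, spending a sufficiently large remainder $y$ is better than carrying it forward. Optimal balances therefore stay in a compact interval. Also, $V$ is $v_1$-Lipschitz, so the maximizers in the Bellman equation form a closed set.

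Run an optimal policy from $x=0$, and take a weak limit point of the Cesàro averages of the laws of $(x_t,\omega_t,b(\omega_t),y_t)$. Under the limit law, $x$ is independent of $\omega$, $y$ is an optimal choice, and $x$ and $y$ have the same distribution. This gives each type an optimal stationary strategy with $Ez=0$. By (13), the average balance is positive and $L\le Cr^{2/3}$. Rescaling the dollar makes the average balance 1. ∎

## 7. Printing Money

In a pure-currency economy, agents have private histories and cannot be taxed. The designer can only hand out new money, as a function of the money an agent chooses to display. Wallace [23] conjectured that when the distribution of money affects trade and trade affects that distribution, some such scheme improves ex ante welfare over what a fixed stock of money can achieve. For the economies of Section 2 with patient agents, this is true, and the improvement is asymptotically as large as any mechanism could provide.

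**Corollary 7.1.** *Fix $0<\eta\le\eta_0$. Let $P_t$ be the price of service, and give an agent who displays $m$ dollars after round $t$ a transfer of $\max\{0,\ m-2\eta P_t\}$ new dollars. For all $\delta$ close enough to 1, this scheme has an equilibrium with strictly higher welfare than every equilibrium of every fixed-supply system. The ratio of the losses is $O((1-\delta)^{1/3})$.*

*Proof.* Take an equilibrium from Theorem 5.2, and set $P_0=1/X_0$ and $P_{t+1}=2P_t/R_t$. The transfer is nondecreasing, so it is optimal to display all one's money. An agent who ends round $t$ with $P_ty$ dollars then holds
$$P_t\bigl(y+\max\{0,y-2\eta\}\bigr)=2P_t\bigl(y-k(y)\bigr)$$
dollars. These buy $R_t(y-k(y))$ units in the next round. Every agent thus faces exactly the constraints (2), and the same trades form an equilibrium. Now compare Theorems 5.2 and 6.1. ∎

## 8. Conclusions and Future Work

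When costs and values are private and vary over time, the unavoidable loss from doing without real money is $(\kappa+o(1))(1-\delta)$. No choice of a fixed money supply comes within a constant factor of this, while small dues paid out as interest attain it. A designer of a large system therefore gains more from paying interest on scrip than from tuning its quantity, and to first order gains nothing from a more elaborate mechanism.

Several questions remain.

- Our positive results are exact for a continuum of price takers and approximate for large finite populations. Can a comparably simple rule attain the optimal constant in exact equilibrium for a fixed number of agents?
- Corollary 7.1 covers competitive markets, independent shocks, marginal utilities bounded away from 0 and $\infty$, and $\delta$ near 1. Wallace's conjecture also concerns pairwise meetings and impatient agents, and we do not settle those cases.
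- We measure discounted welfare starting from equal balances. Inequality can grow over time, so a designer who cares about the steady state may want smaller dues. What is the best choice for him?
- Theorem 5.2 does not rule out hyperinflationary equilibria. Can a small amount of real backing eliminate them without changing the constant?
- Splitting an account never lowers the dues owed, but agents who pool their accounts pay dues only once. What is the optimal loss among mechanisms that resist such collusion?
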